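# Non-adiabatic scattering of a drifting cyclotron orbit to all orders in the impurity strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a classical particle drifting in a weak magnetic field gradient past an impurity of the kind met in composite-fermion theory. The exponentially small shift of its guiding center, previously calculated to first order in the impurity strength, is obtained to all orders, including the prefactor. The result holds for any fixed ratio of cyclotron radius to impurity size and extends to strengths at which the drift trajectory is bent by a small but finite amount. The exponent is set by the complex time needed to reach a complex circular orbit. The prefactor is a Wright function, which turns the linear dependence on the strength into a cube-root law. The self-commensurability oscillations survive with full contrast.

---

In a strong, smooth magnetic field a two-dimensional electron drifts along a contour of constant flux through its cyclotron orbit. In a random field these contours are closed, and transport relies on exponentially weak non-adiabatic jumps between them. This mechanism controls the conductivity of composite fermions [1] away from half filling [2], and it has a counterpart in a random scalar potential [3].

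Evers, Mirlin, Polyakov and Wölfle [4] isolated the elementary jump by letting the particle drift in a gradient $\epsilon$ past one impurity of relative strength $W_0$. They found the shift $\Delta\rho$ to first order in $W_0$ (the Born approximation) and discovered that it oscillates with $1/\epsilon$. The later classical [5] and quantum [6] calculations of this shift are also of first order. Beyond first order, continuation to complex time gives exponential upper bounds on the change of an adiabatic invariant [7], but these theorems supply neither a lower bound nor a prefactor. In the related problem of separatrix splitting, non-perturbative formulas generally contain a Stokes constant that must be found numerically [8,9].

The aim of this paper is to solve the problem of Ref. [4] without expanding in $W_0$. The answer, Eq. (25), is asymptotically exact for $|W_0|\le{\rm const}\times\epsilon$, apart from the degenerate cases excluded in Eq. (11). It reduces to the Born formula when $|W_0|\ll\epsilon^2$. Besides complex time [7], we borrow two ideas. One is Lazutkin's: measure a periodic function near the edge of its strip of analyticity, where it is no longer exponentially small [8]. The other is the turn-by-turn summation used for real separatrix crossings [10].

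We put the impurity at the origin and set the cyclotron radius and frequency of the background field at that point to unity. Then

$$\dot{\bf r}=(-\sin\psi,\cos\psi),\qquad \dot\psi=1+b,\qquad b=\epsilon y+W,\qquad W=\epsilon\lambda q^{-3/2},\tag{1}$$

where $q=r^2+d^2$ and $\lambda=W_0d^3/\epsilon$. The drift per turn is $\delta\simeq\pi\epsilon$. The guiding center

$${\bf Z}=(X,Y)={\bf r}-(\cos\psi,\sin\psi)=R(\cos\Theta,\sin\Theta)$$

obeys ${\rm d}{\bf Z}=-b\,{\rm d}{\bf r}$, so that ${\rm d}R^2=-b\,{\rm d}q$. Hence, exactly,

$$P=Y+\tfrac12\epsilon y^2,\quad {\rm d}P=-W{\rm d}y;\qquad \ell=R^2-2qW,\quad {\rm d}\ell=-\epsilon y\,{\rm d}q.\tag{2}$$

The impact parameter is $\rho=P(-\infty)$ and the shift is $\Delta\rho=P(+\infty)-\rho$. This equals the shift of the orbit average of $y$ up to a factor $1+O(\epsilon)$. We fix $d>0$ and $\rho$ and let $\epsilon\to0$. All estimates are uniform for $0<|\lambda|\le\lambda_0$, where $\lambda_0$ is small but independent of $\epsilon$.

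Let $\chi$ be the polar angle of the particle and $Q=(r+1)^2-2qW-\ell$. From Eq. (1),

$$\dot q^2=Q(4r-Q),\qquad r^2\dot\chi=L\equiv\tfrac12Q-r,\qquad R^2\dot\Theta=b(1-L).\tag{3}$$

If the term $\epsilon y$ is dropped, $\ell$ is conserved and the orbit precesses in one radial period by the angle

$$\alpha(\ell)=\oint\frac{(1+W)\,{\rm d}q}{\sqrt{Q(4r-Q)}}-2\pi=\oint\frac{W(1-L)}{R^2}\,{\rm d}t .\tag{4}$$

The second form holds away from $R=0$. We use $\alpha$ to define a drift trajectory and a drift time that contain all orders in $W$:

$${\cal Y}(\ell)=\rho-\frac1{2\pi\epsilon}\int_\ell^\infty\!\alpha\,{\rm d}\ell',\qquad {\cal X}^2=\ell-{\cal Y}^2,\qquad {\cal T}(\ell)=\int_{\ell_0}^\ell\frac{{\rm d}\ell'}{2{\cal X}}.\tag{5}$$

Here $\ell_0\simeq\rho^2$ is the point of closest approach, ${\cal X}(\ell_0)=0$. To first order, $\alpha=-2\pi\epsilon\lambda U'(\ell)$, where $U(R^2)$ is the mean of $q^{-3/2}$ over the unit disc centered at $\bf Z$. At regular points, Eq. (5) therefore tends as $\epsilon\to0$ to the usual constant-flux drift ${\bf Z}_0(\tau)$, given by

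$$Y_0+\lambda U(R_0^2)=\rho,\qquad {\rm d}R_0^2/{\rm d}\tau=2X_0,\qquad X_0(0)=0 .\tag{6}$$

The standard averaging expansion of ${\rm d}{\bf Z}/{\rm d}\psi=(\sin\psi,-\cos\psi)\,b/(1+b)$ about this drift is

$$\hat{\bf Z}(\rho,\tau,\psi)={\bf Z}_0(\tau)+\epsilon{\bf Z}_1(\tau,\psi)+\dots,\qquad \tau=\tfrac\epsilon2\left(\psi-\tfrac\pi2+\phi\right),\tag{7}$$

with coefficients periodic in $\psi$. At each order the oscillating part is an integral over $\psi$, and the mean solves the linearized drift equation. We fix the two constants by $P(-\infty)=\rho$ and by $X=0$ at $\tau=0$, $\psi=\pi/2$. The expansion then shares the mirror symmetry $(X,\tau,\psi)\to(-X,-\tau,\pi-\psi)$ of the problem.

We truncate Eq. (7) at order $\epsilon^{12}$ and replace its $\lambda=0$ part by the exact impurity-free solution. The residual is then $O(\lambda\epsilon^{12})$ and decays as $|\tau|^{-3}$. By Gronwall's inequality, exact orbits follow $\hat{\bf Z}$ to within $O(\lambda\epsilon^{10})$ along any regular stretch of the drift. The constant $\phi$ labels the cyclotron phase of the incoming orbit.

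We now let $\phi$, and with it $\tau$, be complex. The expansion remains valid as long as a period of $\psi$ can be traversed along a contour on which $q\ne0$. With $\theta=\psi-\Theta$,

$$q=R^2+1+d^2+2R\cos\theta .$$

For real $\theta$ this vanishes only on the arc $|R^2|=1+d^2$, ${\rm Re}\,R^2\le1-d^2$. (At $R=0$, $q$ is a constant plus a single exponential in $\psi$, and a distant horizontal contour will do.)

For straight drift $R^2=\tau^2+\rho^2$. On the arc, $2({\rm Im}\,\tau)^2=|R^2-\rho^2|-{\rm Re}(R^2-\rho^2)$ is smallest at the ends, $R=1\pm id$. Put

$$\tilde d=\sqrt{(d+i)^2+\rho^2}.$$

The only obstructions in the strip $|{\rm Im}\,\tau|\le{\rm Re}\,\tilde d$ are thus $\pm i\tilde d$ and their conjugates, none of which lies on the imaginary axis. For small $\lambda$ the same contours serve outside small discs around these four points.

In the upper half-plane, the incoming orbit meets just one disc before reaching ${\rm Re}\,\tau=0$, the one around $i\tilde d$. There $R\simeq R_*=1-id$, and the pericenter $r=R-1$ approaches the zero $r=-id$ of $q$. We introduce

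$$c=\frac d{d+i},\qquad a=c(\ell-R_*^2),\qquad g=-2c\epsilon\lambda,$$

and regard the functions (4), (5) as functions of $a$. Near this pericenter,

$$cQ=V(q)-a,\qquad V(q)=q+gq^{-1/2}+O(q^2).\tag{8}$$

The root $q^{1/2}$ enters the disc on its principal branch. Indeed, $(R-1)^2+d^2\le0$ requires $R=1\pm iu$ with $u\ge d$, which is outside the open strip. Equation (4), with $\int_a^\infty q^{-3/2}(q-a)^{-1/2}{\rm d}q=2/a$, gives

$$\frac{{\rm d}U}{{\rm d}a}=-\frac ka+O(\ln|a|),\qquad k=\frac1{\pi cR_*^{3/2}}=\frac{i}{\pi d\sqrt{1-id}} .\tag{9}$$

As $a\to0$, the coordinate $Y$ therefore moves along the line $\rho+k\mathbb R$, up to $O(\lambda)$. Near this line define

$$\mu(Y)=\epsilon d\left[1+\frac{Y^2}{(d+i)^2}\right]^{1/2},\qquad \kappa(Y)=g\,\mu^{-3/2},\tag{10}$$

with powers that are principal at $Y=\rho$ and are continued along the line. Note that $\epsilon c{\cal X}\simeq i\mu({\cal Y})$. We assume throughout that

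$$|\rho|\ne\big|2-\sqrt{1+d^2}\big|,\qquad |\arg\kappa(Y_g)|\le\pi-\eta,\tag{11}$$

where $Y_g=\rho+\frac23\lambda k\ln|g|$ and $\eta>0$ is fixed. The constant $\lambda_0$ depends on $d,\rho,\eta$.

The first condition says that the line misses the zeros $\pm R_*$ of $\mu$, so that $|\arg\mu|<3\pi/2$ along it. The second excludes a tie between two critical points of $V$. It is mild. At fixed $\lambda$, Eqs. (9) and (10) give $\arg\kappa\to-\frac54\arctan d$ modulo $\pi/2$, so it holds for all small $\epsilon$, with $\eta$ depending only on $d$, unless $d=\tan(2\pi/5)$. When $\lambda\ln\epsilon\to0$, it excludes at most one value of $|\rho|$.

Let $q_c$ be the critical point of $V$ with $q_c^{1/2}\simeq\mu^{1/2}(\kappa/2)^{1/3}$, the right side being taken at $Y_g$ with the principal cube root. It solves $1+W=-1/r$ and so describes a complex circular orbit around the impurity. Its critical value is $a_c=3(g/2)^{2/3}+O(|g|^{4/3})$. We write

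$$\zeta=|a-a_c|,\qquad s=\zeta+|g|^{2/3},\qquad \beta=|g|/s\le|g|^{1/3}.$$

Fix small constants $\bar a\ll\bar q$ and a large constant $C$. Let $\cal D$ be the many-sheeted domain in $|a|<\bar a$ on which

$$|a|>C|a_c|,\ \ |\arg a|<4\pi,\qquad\text{or}\qquad \left|\arg\frac{a-a_c}{a_c}\right|<\frac{7\pi}6-\frac\eta3 .\tag{12}$$

To control the radial motion, let $q_p(a)$ be the pericenter, that is, the root of $V=a$ with $q_p\simeq a$ for $|a|\gg|a_c|$. Write $V(q)-a=(q-q_p)m$. We claim that in $\cal D$, on the ray $q=q_pu^2$ with $u\ge1$ and $|q|\le\bar q$,

$$|q_p|\asymp s,\qquad |m|\asymp(\zeta/s)^{1/2}+1-1/u .\tag{13}$$

Here $\asymp$ denotes two-sided bounds with constant factors. For $|a|>C|a_c|$ the claim is immediate, since $m\simeq1$. Otherwise, first omit the $O(q^2)$ term in $V$ and put $\xi=(q_p/q_c)^{1/2}$, $w=a/a_c$. Then

$$\xi^3-3w\xi+2=0,\qquad m=1-\frac{2\xi^{-3}}{u(u+1)} .$$

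A zero of $m$ requires $0<\xi^3\le1$, and hence $w^3\ge1$. The sector $|\arg(w-1)|<7\pi/6$ contains three such rays, $\arg w=0,\pm2\pi/3$. Our root behaves as $\sqrt{3w}$ at infinity. It therefore has $\xi>1$ on the first ray and is the simple root with $\xi^3<0$ on the other two. Thus $\xi$ is analytic and $m\neq0$ in the whole sector.

Near $w=u=1$ we have $m\simeq3\sqrt{w-1}+\frac32(u-1)$. The two terms cannot cancel, because $|\arg\sqrt{w-1}|<7\pi/12$. Compactness now gives Eq. (13). The omitted term changes $m$ by $O(\bar q)$ at large $u$. Elsewhere it is a small analytic perturbation in the scaled variables, under which the non-degenerate critical point and the bounds persist.

A half-turn will be taken along this ray to $|q|=\bar q$, then around that circle, and on to the apocenter. Beyond the ray, $W=O(g)$ and the motion is a regular perturbation of free rotation. From Eqs. (4) and (13),

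$$|\alpha|\lesssim\beta\ln(2s/\zeta),\qquad \alpha=-2\pi\epsilon\lambda U'(\ell)+O(g^2|a|^{-5/2}).\tag{14}$$

The second estimate holds for $|a|\gg|a_c|$. It follows from the first by analyticity in $g$ for $|g|\ll|a|^{3/2}$. Integrating and using Eq. (11), we obtain

$${\cal Y}=\rho+\lambda k\ln s+O(\lambda),\qquad |{\cal X}|\asymp1+|\lambda\ln s|,$$

$${\cal T}(a)-\tau_c=\frac{a-a_c}{2c{\cal X}(a)}\,\big[1+O(|\lambda|+s)\big],\qquad \tau_c\equiv{\cal T}(a_c).\tag{15}$$

Consider a small fixed half-disc below $\tau_c$, with its opening angle slightly enlarged. By Eq. (15) it corresponds to $|\arg[(a-a_c)/\mu({\cal Y})]|\le\pi/2+\eta/6$. Since $|\arg[a_c/\mu(Y_g)]|\le2(\pi-\eta)/3+o(1)$, it lies in $\cal D$ at a distance $\gtrsim\zeta$ from the boundary. Each derivative with respect to $a$ therefore costs a factor $O(1/\zeta)$ there.

We next restore the gradient and follow the exact orbit through this region, one turn at a time. Suppose that $\zeta\gtrsim K\epsilon|{\cal X}|$, with $K$ a large constant, and that $|X|+|Y|\lesssim|{\cal X}|$. The symbol $O^*$ will denote a bound up to a fixed power of $\ln(1/\zeta)$. Put $\gamma=\epsilon s^{-1/2}$. Because $s^2\lesssim\zeta$, Eq. (13) gives $\epsilon/|m|\lesssim\gamma$.

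Start at a pericenter and use $q$ as the independent variable. By Eq. (2), the gradient replaces $m$ by $m+c\epsilon\bar y$, where $\bar y$ is the mean of $r\sin\chi$ between $q_p$ and $q$. Equation (3) becomes an integral equation for $\chi(q)$, which is a contraction with constant $O^*(\gamma)$.

Compare its solution with the gradient-free orbit through the same pericenter. The angle $\chi$ differs by $O^*(\gamma)$, and ${\rm d}t/{\rm d}q$ by a factor $1+O^*(\gamma)$. Since $\int|W\,{\rm d}t|=O^*(\beta)$, the integral $\int W{\rm d}y$ differs by $O^*(\beta\gamma)$. On the gradient-free orbit, $-\int W{\rm d}y$ between apocenters is exactly the change of $Y$ under a rotation by $\alpha$.

Label pericenters by integers and apocenters by half-integers. The comparison gives the first of the relations

$$P_{n+1/2}-P_{n-1/2}=(X_{n+1/2}+X_{n-1/2})\tan\frac{\alpha(a_n)}2+O^*(\beta\gamma),\tag{16}$$

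$$h_n\equiv a_{n+1}-a_n=2\pi\epsilon c\,[X_{n+1/2}+O^*(\gamma)].\tag{17}$$

To derive the second, let $G=-2R\int_{\pm\pi}^\theta y\sin\theta'\,{\rm d}\theta'$ on each half-turn. The integral starts at the pericenter and is taken at fixed $R,\Theta$, with $y=R\sin\Theta+\sin(\Theta+\theta')$. On the ray,

$$y\,{\rm d}q-{\rm d}G=O^*(1)\,{\rm d}R+O^*(\sin\theta)\,{\rm d}\Theta=O^*(|b\,{\rm d}q|),$$

because $\dot q=-2R\sin\theta$. Elsewhere the difference is $O^*(\epsilon)\,|{\rm d}t|$. These errors integrate to $O^*(\gamma)$. The boundary terms of $G$ add up to $-2\pi X_{n+1/2}$, and Eq. (2) gives Eq. (17).

A half-turn changes $a$ by $O(\epsilon{\cal X})=O(\zeta/K)$ and $\Theta$ by $o(1)$. Cauchy's estimates then show that the map from pericenter to apocenter has an analytic inverse. So the next pericenter exists and depends analytically on the data.

The departure from the drift (5) is measured by $D_n=P_{n+1/2}-{\cal Y}(a_n)-\frac12h_n{\cal Y}'(a_n)$, where ${\cal Y}'=\alpha/(2\pi\epsilon c)$. Since $\beta^2\lesssim\gamma$, Eqs. (16) and (17) yield

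$$D_{n+1}-D_n=J_n+O^*(\beta\gamma),$$

$$J_n=\frac{h_n}2\left[{\cal Y}'(a_n)+{\cal Y}'(a_{n+1})\right]-\int_{a_n}^{a_{n+1}}\!{\cal Y}'\,{\rm d}a=O^*(\epsilon^2\beta/\zeta^2).\tag{18}$$

Thus adiabaticity is violated by the error of the trapezoidal rule. Also, by Eq. (2), $X_{n+1/2}$ differs from $\cal X$ at the midpoint of the step by $O^*(\epsilon+\epsilon\beta/\zeta+|D_n|)$. The midpoint rule then gives

$${\cal T}(a_{n+1})-{\cal T}(a_n)=\pi\epsilon\left[1+O^*(\gamma+\epsilon\beta/\zeta+|D_n|)\right].\tag{19}$$

Let ${\rm Im}\,\phi\le S\equiv2\,{\rm Im}\,\tau_c/\epsilon-K$. On entry to the half-disc, Eq. (7) gives $D_n=O(g)$ and ${\cal T}(a_n)=\tau+O(\epsilon)$. Sums over turns are bounded by integrals $\epsilon^{-1}\int{\rm d}\zeta$.

On the way in, Eq. (18) gives $D_n=O^*(\gamma+\epsilon\beta/\zeta)$. The relative errors in Eq. (19), summed from a point with $s=s_1$ to the closest approach, are then $O(s_1^{1/3}+\epsilon^{1/4})$, uniformly in $K$. On the way out, $D_n=O(\epsilon^{1/4})$, and ${\cal T}(a_n)$ moves within an angle $O(\epsilon^{1/5})$ of the horizontal. By induction on $n$, for large $K$ the orbit satisfies the assumptions behind Eqs. (16) and (17) until it leaves the half-disc.

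These estimates also fix the arrival time. At the $n$th pericenter $\psi=\Theta+\pi+2\pi n$. At any fixed distance before the singularity, Eq. (7) therefore gives

$$\frac2\epsilon{\cal T}(a_n)=\phi+2\pi n-\sigma(\tau)+O(\epsilon),\qquad \sigma(\tau)=-\Theta_0-\frac\pi2-\frac{\ell_1}{X_0}.\tag{20}$$

Here $\epsilon\ell_1(\tau)$ is the first-order difference between $\ell$ at the pericenter of $\hat{\bf Z}$ and $\ell$ on the drift (5) at the same $\tau$. The function $\ell_1$ is given by quadratures and does not depend on $\epsilon$.

Let $\tau_*=\lim_{\epsilon\to0}\tau_c$. The bound $O(s_1^{1/3})$, applied between two fixed points as $\epsilon\to0$, shows that $\sigma(\tau)$ converges uniformly in $\lambda$ as $\tau\to\tau_*$ from the left. The limit $\sigma_*(\lambda)$ is therefore continuous. The same bound shows that at closest approach

$$\frac2\epsilon\left[{\cal T}(a_n)-\tau_c\right]=\phi-\phi_c+2\pi n+o(1),\qquad \phi_c=\frac{2\tau_c}\epsilon+\sigma_* .$$

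We can now sum Eq. (18) on the line ${\rm Im}\,\phi=S$. From here on $\mu$ and $\kappa$ are evaluated at $Y={\cal Y}(a_c)=Y_g+O(\lambda)$. Put

$${\cal N}=\frac{|\lambda|}{1+|\kappa|^{2/3}}\asymp|{\cal X}(a_c)|\max\beta,$$

the maximum being taken along the orbit. The remainders in Eq. (18) sum to $O({\cal N}\epsilon^{1/4})$. The terms $J_n$ more than $\epsilon^{-1/20}$ turns from closest approach sum to $o({\cal N})$.

In the remaining window, Eqs. (14) and (17) give $h_n=2\pi i\mu\,[1+O(\epsilon^{1/5})]$. Moreover, by Eq. (13), $\alpha$ differs there by $O^*(\beta s^2/\zeta)=O^*(\beta\epsilon^{1/3})$ from

$$\alpha_0=\frac{\epsilon\lambda}{R_*^{3/2}}\int_{q_p}^\infty\frac{q^{-3/2}\,{\rm d}q}{\sqrt{q+gq^{-1/2}-a}}=\frac{\epsilon\lambda}{R_*^{3/2}}\sum_{p\ge0}\frac{\sqrt\pi\,\Gamma(1+\frac{3p}2)}{p!\,\Gamma(\frac{p+3}2)}\,\frac{g^p}{a^{1+3p/2}}.\tag{21}$$

Here $q_p$ is the zero of the radicand. The series converges for $|a|>3|g/2|^{2/3}$. It is obtained by writing the integral as half a loop around $q_p$ and expanding in $g$, which turns each term into a beta function.

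Both errors in the window are small by a power of $\epsilon$. To accuracy $o({\cal N})$, we may therefore use $\alpha_0$ on an infinite uniform grid $a_n$ with step $2\pi i\mu$. Poisson summation gives

$$\sum_nJ_n=\sum_{j\ge1}e^{-ja_0/\mu}\int{\cal Y}'(a)\,e^{ja/\mu}\,{\rm d}a,\qquad \frac{a_0}\mu=3\left(\frac\kappa2\right)^{2/3}+i(\phi-\phi_c)+o(1).$$

Negative $j$ do not contribute, because $\alpha_0$ is analytic and decays to the right of the grid in the plane of $a/\mu$. We move the contour to where Eq. (21) converges and use $\int a^{-1-\nu}e^{ja/\mu}{\rm d}a=2\pi i\,(j/\mu)^\nu/\Gamma(1+\nu)$. The orbit thus leaves the half-disc with

$$D_n=2\pi i\lambda k\sum_{j\ge1}F(j^{3/2}\kappa)\,e^{-3j(\kappa/2)^{2/3}}e^{ij(\phi_c-\phi)}+o({\cal N}),\tag{22}$$

$$F(\kappa)=\sum_{p\ge0}\frac{\Gamma(\frac32)\,\kappa^p}{p!\,\Gamma(\frac{p+3}2)} .\tag{23}$$

This is a Wright function. For large $|\kappa|$, uniformly in closed sectors that avoid the negative axis [11],

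$$F(\kappa)\simeq\frac{e^{3(\kappa/2)^{2/3}}}{2\sqrt3\,(\kappa/2)^{2/3}}.\tag{24}$$

Laguerre's theorem [12] states that $\sum f(p)z^p/p!$ has only negative zeros if $f$ is a real entire function of genus at most one with only negative zeros. It applies to $f(p)=1/\Gamma(\frac{p+3}2)$, so $F$ has no zeros in our sector. The first harmonic of Eq. (22), which we denote by ${\cal M}e^{-i\phi}$, therefore has modulus $\asymp{\cal N}$. The whole sum is $O({\cal N})$.

It remains to return to real $\phi$. We cannot simply add the jump at the mirror singularity, since on the line ${\rm Im}\,\phi=S$ the first jump may shift the arrival there by many turns. Instead we match incoming and outgoing orbits at ${\rm Re}\,\tau\simeq0$, on a slightly lower line.

Fix $\psi_0$ on an admissible contour with ${\rm Re}\,\psi_0=\pi/2$, and write the incoming orbit there as $\hat{\bf Z}(\rho+D,\tau+E,\psi_0)$. The functions $D,E$ are analytic and bounded on a rectangle of fixed width in $\phi$, extending from ${\rm Im}\,\phi=S$ down by a small multiple of $1/\epsilon$. They have three properties.

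- On the top side $D$ is given by Eq. (22), since $P+\lambda U=\rho+O(g)$ on $\hat{\bf Z}$ and $g=o({\cal N})$.
- On the bottom side, and below it, $D$ and $E$ are $O(\lambda\epsilon^{10})$ by averaging.
- They are $2\pi$-periodic up to $O(\lambda\epsilon^{10})$, since $\phi+2\pi$ describes the same orbit one turn later.

Apply Cauchy's formula with the kernel $[e^{i(\phi'-\phi)}-1]^{-1}$ to one period centered at $\phi$. The vertical sides cancel up to $O(\lambda\epsilon^9)$, and the constant term is equally small. Recall that ${\cal N}\gtrsim|\lambda|\epsilon^{1/3}$. Near the line ${\rm Im}\,\phi=S'\equiv S-4\ln(1/\epsilon)$ we obtain

$$D={\cal M}e^{-i\phi}[1+o(1)]=O({\cal N}\epsilon^4),\qquad E=O(\epsilon^4),$$

and the two bounds also hold below it. All this remains true if $\rho$ is changed by a complex amount of modulus at most $\epsilon^2$, which moves $\phi_c$ by $o(1)$.

By mirror symmetry, the outgoing orbit with parameters $(\rho',\phi')$ has $D^+=\overline{D(\bar\rho',-\bar\phi')}$ and $E^+=-\overline{E(\bar\rho',-\bar\phi')}$. The two orbits coincide if

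$$\rho'=\rho+D-D^+,\qquad \phi'=\phi+2(E-E^+)/\epsilon .$$

By Cauchy's estimates this is a contraction on $|\rho'-\rho|\le\epsilon^2/2$, $|\phi'-\phi|\le1/2$. Its solution does not depend on $\psi_0$. It continues the real periodic function $\Delta\rho(\phi)=\rho'-\rho$ analytically to $|{\rm Im}\,\phi|\le S'$.

On the upper edge, $\Delta\rho=[{\cal M}-\bar{\cal M}+o({\cal M})]e^{-i\phi}$. This determines the first Fourier coefficient and shows that the higher ones sum to $O({\cal M}e^{-S'})$. Finally, the real orbit with $X=0$ at $\psi=\pi/2$ is mirror symmetric, so it has $\Delta\rho=0$. Its phase is $o(1)$, and hence the mean of $\Delta\rho$ is $o({\cal M})$.

We arrive at the main result. For every $d>0$, $\eta>0$ and $\rho$ obeying the first condition in Eq. (11), there is a $\lambda_0>0$ such that, as $\epsilon\to0$,

$$\boxed{\begin{aligned}\Delta\rho&=4\,({\rm Im}\,{\cal M})\sin\phi+o(|{\cal M}|),\\[2pt] {\cal M}&=-\frac{2\lambda}{d\sqrt{1-id}}\;F(\kappa)\,\exp\left[\frac{2i\tau_c}\epsilon-3\left(\frac\kappa2\right)^{2/3}+i\sigma_*\right].\end{aligned}}\tag{25}$$

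This holds uniformly in real $\phi$ and in all $0<|W_0|\le\lambda_0\epsilon/d^3$ that satisfy the second condition in Eq. (11). The quantities $\tau_c$, $\kappa$ and $\sigma_*$ are determined by the quadratures (5), (10) and (20), and no unknown Stokes constant remains.

To discuss Eq. (25), we compare $\tau_c$ with the singular time of the constant-flux drift,

$$\tau_*=\int_{\ell_0}^{R_*^2}\frac{{\rm d}\ell}{2\sqrt{\ell-(\rho-\lambda U)^2}}=i\tilde d-\lambda\rho\;{\rm f.p.}\!\int_0^{i\tilde d}\frac{U(\rho^2+x^2)}{x^2}\,{\rm d}x+O(\lambda^2).\tag{26}$$

Here $\ell_0$ is the zero of the radicand and f.p. denotes the finite part. By Eq. (14), ${\cal Y}$ differs from $\rho-\lambda U$ by $O(\lambda g|a|^{-3/2})$ for $|a|\gg|a_c|$. Together with Eq. (15) this gives

$$\frac{2i\tau_c}\epsilon=\frac{2i\tau_*}\epsilon+3\left(\frac\kappa2\right)^{2/3}[1+O(\lambda)]+o(1).\tag{27}$$

At $\lambda=0$ the first-order terms of Eq. (7) are

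$$X_1=-3\rho\tau-\rho\cos\psi-\tfrac14\sin2\psi,\qquad Y_1=-\tfrac12(\rho+\sin\psi)^2 .$$

They give $\ell_1=-5\rho\tau^2-\rho(R-1)^2$, and hence $\sigma_*(0)$. For $|W_0|\ll\epsilon^{6/5}$ we have $\lambda\kappa^{2/3}\to0$, so that

$${\cal M}\simeq-\frac{2\lambda(\tilde d-\rho)}{d(1-id)^{3/2}}\;e^{-5\rho\tilde d-\rho d^2/\tilde d}\;F(\kappa)\,e^{2i\tau_*/\epsilon}.\tag{28}$$

For $|W_0|\ll\epsilon^2$ we may put $F=1$ and $\tau_*=i\tilde d$. This is the Born formula, now with a range of validity, and it provides a check. Ref. [4] normalizes the field on the incident orbit, where it equals $B_i=1-\epsilon\rho_i$. Its variables are related to ours by $\rho=-\rho_i+\epsilon\rho_i^2/2$, $R_c=1/B_i$ and $\delta=\pi\epsilon/B_i^3$. The exponentials in Eq. (28) then combine into $\exp(-2\pi\tilde d_i/\delta-\rho_i/\tilde d_i)$, with $\tilde d_i^2=(d+iR_c)^2+\rho_i^2$. Expanding for small and for large $R_c$ reproduces the amplitudes in Eqs. (12) and (13) of Ref. [4].

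The Born formula fails while the drift trajectory is still almost straight. At $W_0\sim\epsilon^2$ the term linear in $\lambda$ in Eq. (26) changes $\cal M$ by a finite factor, unless that term vanishes, as it does for $\rho=0$. At $W_0\sim\epsilon^{3/2}$ we have $\kappa\sim1$, and every order in Eq. (23) contributes, even for a central collision. For $|W_0|\gg\epsilon^{3/2}$, Eqs. (24) and (25) give

$${\cal M}\simeq-\frac{\lambda\,(\kappa/2)^{-2/3}}{\sqrt3\,d\sqrt{1-id}}\;e^{2i\tau_c/\epsilon+i\sigma_*}.\tag{29}$$

The prefactor is now of order $|W_0|^{1/3}(1+|\lambda\ln\epsilon|)$. In this regime the harmonics in Eq. (22) sum to a multiple of $\ln[1-e^{i(\phi_c-\phi)}]$, the complex counterpart of the logarithm in real separatrix crossings [10].

At fixed $\lambda$ the trajectory is bent by a finite amount, and $\delta\ln|{\cal M}|\to-2\pi\,{\rm Im}\,\tau_*(\lambda)$. The phase of $\cal M$ varies continuously and is asymptotic to $2\pi\,{\rm Re}\,\tau_*/\delta$, with ${\rm Re}\,\tau_*\neq0$. Hence the amplitude falls to a vanishing fraction of its envelope at a sequence of values $1/\delta\simeq j/(2|{\rm Re}\,\tau_*|)$, with $j$ a large integer.

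In Ref. [4], the absence of oscillations for a strong impurity was attributed to the bending of the trajectory. In the range treated here, bending can alter their period but leaves their contrast complete, because mirror symmetry gives the two interfering singularities equal weight. We have not estimated $\lambda_0$, and the simulation of Ref. [4] at $W_0=2.2$ lies outside this range.

In conclusion, we have obtained the exponent and prefactor of the non-adiabatic shift on a composite-fermion impurity to all orders in its strength, for $|W_0|$ up to a fixed multiple of the field gradient. The shift is generated near a complex circular orbit around the impurity. A single Wright function connects the Born limit to the cube-root regime, and the self-commensurability oscillations persist throughout.

---

[1] B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[2] A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Phys. Rev. Lett. **80**, 2429 (1998).

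[3] M. M. Fogler, A. Yu. Dobin, V. I. Perel, and B. I. Shklovskii, Phys. Rev. B **56**, 6823 (1997).

[4] F. Evers, A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Phys. Rev. B **58**, 15321 (1998); cond-mat/9807213.

[5] F. Evers, A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Phys. Rev. B **60**, 8951 (1999).

[6] F. Dahlem, F. Evers, A. D. Mirlin, D. G. Polyakov, and P. Wölfle, Europhys. Lett. **55**, 603 (2001).

[7] A. I. Neishtadt, Regul. Chaotic Dyn. **5**, 213 (2000); T. Su, *ibid.* **17**, 54 (2012). The method goes back to A. A. Slutskin, Sov. Phys. JETP **18**, 676 (1964).

[8] V. G. Gelfreich and V. F. Lazutkin, Russ. Math. Surv. **56**, 499 (2001).

[9] I. Baldomá, E. Fontich, M. Guardia, and T. M. Seara, arXiv:1201.5152; I. Baldomá, M. J. Capiński, M. Guardia, and T. M. Seara, arXiv:2206.13840.

[10] J. R. Cary, D. F. Escande, and J. L. Tennyson, Phys. Rev. A **34**, 4256 (1986); A. I. Neishtadt, Sov. J. Plasma Phys. **12**, 568 (1986).

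[11] E. M. Wright, Proc. London Math. Soc. (2) **38**, 257 (1935).

[12] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed. (Oxford, 1939), Chap. VIII.
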